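\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\newcommand{\hsk}{K3^{[2]}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\dual}{\check{\mathbb{P}}^2}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{{\it Proof.~}}
\newcommand{\eprf}{\hfill $\square$ \smallskip\par}

\begin{document}
\title[Lagrangian blow-ups of the plane]{Blow-ups of the plane as Lagrangian surfaces in holomorphic symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the blow-up of the projective plane at ten general points is a Lagrangian surface in a projective fourfold of $\hsk$-type. We also embed, for every $r\leq 72$, a blow-up of the plane at $r$ distinct points. Both constructions use the tritangent lines of a plane sextic.
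\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to embed blow-ups of the complex projective plane into irreducible holomorphic symplectic fourfolds. Such an embedding is automatically Lagrangian, because a rational surface has no holomorphic two-forms. Which blow-ups occur is the subject of Problem 17 in the list of Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder \cite{Problems}. As they observe, polarized fourfolds containing such a surface have at most $19$ moduli, while $r$ points have $2r-8$, so general points are excluded for $r\geq 14$.

The classical examples come from $K3$ surfaces with a non-symplectic involution (see \cite{BeauvilleInv}). If a $K3$ surface $S$ is a double cover of a smooth rational surface $B$, the fibres of the cover embed $B$ into $S^{[2]}$. This applies to all del Pezzo surfaces, hence to $r\leq 8$ general points. It fails for nine or more general points, since $|-2K_B|$ then has no smooth member. For special points it requires $r\leq 19$, since $\NS(B)$ injects into $\NS(S)$.

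We go beyond both limits by using the Beauville--Mukai system of a double plane. In \S\ref{sections} we show that, for suitable stability conditions, its zero section is the dual plane blown up at some of the tritangents of the branch sextic. This gives examples for every $r\leq 72$ (Theorem \ref{seventytwo}). In particular, the second Betti number of a smooth rational Lagrangian surface can be more than three times that of the fourfold.

In \S\ref{general} we prove that the blow-up at $r$ general points occurs for every $r\leq 10$ (Theorem \ref{ten}). Ten is the first value for which the surface has no anticanonical curve. Our sextics with ten tritangents have eleven moduli, one fewer than ten points. The missing parameter is a deformation of the fourfold which does not come from the $K3$ surface, and we control it by a residue computation.

We do not decide the cases $r=11,12,13$ of general points, nor whether $r$ is bounded for arbitrary configurations. We show in \S\ref{limit} that ten is optimal among embeddings of the kind constructed here.

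\section{Preliminary notions}

\subsection{Lagrangian surfaces}

Let $X$ be an irreducible holomorphic symplectic (IHS) fourfold with symplectic form $\sigma$. It is of $\hsk$-type if it is a deformation of the Hilbert square of a $K3$ surface; its Kuranishi space $\Def(X)$ is then smooth of dimension $21$. We identify $H_2(X,\IQ)$ with $H^2(X,\IQ)$ through the Beauville--Bogomolov--Fujiki form $(\,,)$. By \cite{Huybrechts}, $X$ is projective if and only if it has a rational $(1,1)$-class of positive square, and birational projective IHS manifolds are deformation equivalent.

If $Y\subset X$ is a smooth Lagrangian surface, $\sigma$ identifies the normal bundle $N_Y$ with $\Omega_Y$.

\begin{teo}\cite{Voisin}\label{voisin}
The locus in $\Def(X)$ over which $Y$ deforms is defined by the condition that the class of the symplectic form lies in the kernel of $H^2(X,\IC)\to H^2(Y,\IC)$. It is smooth, and its codimension is the rank of this map.
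\end{teo}

If $Y$ is rational, then $H^0(N_Y)=0$, so its deformations are unique and form a family over this locus.

\subsection{Planes and Mukai flops}\label{flops}

A {\it plane} in $X$ is a submanifold $\Pi\cong\IP^2$. The exceptional divisor of the blow-up of $\Pi$ is the incidence variety in $\Pi\times\check{\Pi}$. It can be blown down onto $\check\Pi$, and the resulting complex manifold is the {\it Mukai flop} of $X$ \cite{Mukai}. A line bundle of degree $d$ on $\Pi$ is transformed into one of degree $-d$ on $\check\Pi$. The same construction works for a smooth family of planes in a smooth family of fourfolds.

\begin{lem}\label{floplemma}
If a smooth surface $Y\subset X$ meets $\Pi$ transversally at a single point $x$, its strict transform in the Mukai flop is the blow-up of $Y$ at $x$.
\end{lem}
\prf This holds in the blow-up of $X$. There the strict transform meets the incidence variety transversally, along the fibre over $x$. The projection to $\check\Pi$ embeds this fibre, so the blow-down is injective and immersive on the strict transform.\eprf

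\subsection{Double planes}

Let $f$ be the equation of a smooth plane sextic, $S$ the $K3$ surface $y^2=f$, and $h$ the pull-back of the class of a line. The preimage $\Gamma_L\subset S$ of a line $L$ is a reduced curve of arithmetic genus two, and $|h|$ is the dual plane $\dual$.

The curve $\Gamma_L$ is reducible exactly when $f|_L$ is a square, and then $L$ is called a {\it tritangent}. In this case $\Gamma_L=C+C'$, where $C$ and $C'$ map isomorphically onto $L$. We call them the {\it halves} of $L$. They satisfy
\[
h\cdot C=1,\qquad C^2=-2,\qquad C\cdot C'=3.
\]
Halves of two different tritangents have intersection number $0$ or $1$. We write $\cO_C(d)$ for the line bundle of degree $d$ on $C$.

\begin{teo}\cite{Degtyarev}\label{degtyarev}
A smooth plane sextic has at most $72$ tritangents.
\end{teo}

\subsection{The Beauville--Mukai system}

We consider pure one-dimensional sheaves $\cF$ on $S$ with $c_1(\cF)=h$ and $\chi(\cF)=-1$, such as $\cO_{\Gamma_L}$. Their Mukai vector is $v=(0,h,-1)$.

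Let $\beta\in\NS(S)_\IQ$ be orthogonal to $h$. We say that $\cF$ is {\it $\beta$-stable} if
\begin{equation}\label{stability}
\chi(\mathcal{G})+\beta\cdot C<-\tfrac12
\end{equation}
for every subsheaf $\mathcal{G}$ whose first Chern class is a half $C$. It is {\it $\beta$-semistable} if the weak inequalities hold. For $m\gg0$ these conditions express the stability and semistability of $\cF(mh)$ with respect to the ample class $(2m-1)h-2\beta$. Hence there is a projective moduli space $X_\beta$ of $\beta$-semistable sheaves \cite{Simpson}. We call $\beta$ {\it generic} if $\beta\cdot C\notin\frac12+\IZ$ for every half $C$.

\begin{teo}\cite{Mukai}, \cite{Yoshioka}, \cite[Theorem 3.6]{BayerMacri}\label{moduli}
If $\beta$ is generic, $X_\beta$ is a projective IHS fourfold of $\hsk$-type. There is a Hodge isometry $\theta:v^\perp\to H^2(X_\beta,\IZ)$, given on algebraic classes by determinant line bundles.
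\end{teo}

The support map $\pi:X_\beta\to\dual$ is a Lagrangian fibration \cite{Mukai,BeauvilleSys}. If $\cF$ is a line bundle on $\Gamma\in|h|$, the differential of $\pi$ fits into an exact sequence
\[
0\to H^1(\cO_\Gamma)\to \Ext^1(\cF,\cF)\to H^0(N_{\Gamma/S})\to0 .
\]
The pairing induced by $\sigma$ between the outer terms is Serre duality, through $N_{\Gamma/S}\cong\omega_\Gamma$.

For generic $\beta$, all the $X_\beta$ are open subsets of the non-separated moduli space of simple sheaves with Mukai vector $v$. The form $\sigma$ is defined on this space, and the space varies in a smooth family when $f$ varies \cite[\S1]{Mukai}.

\section{Rational sections}\label{sections}

In this section we describe the closure in $X_\beta$ of the zero section $L\mapsto\cO_{\Gamma_L}$. The description of the reducible fibres of $\pi$ goes back to Oda and Seshadri \cite{OdaSeshadri}. Blowing up the base is a standard way of extending a section of a Jacobian, see for instance \cite{Holmes}. We need to know when the extended section is an embedding.

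\subsection{Planes in reducible fibres}

Let $\Gamma=C+C'$ lie over a tritangent, and let $Z=C\cap C'$, a scheme of length three. We will use two kinds of non-split extensions on $S$:
\begin{gather}
0\to\cO_C(-3)\to\cF\to\cO_{C'}\to0,\label{extA}\\
0\to\cO_{C'}\to\cF\to\cO_{C}(-3)\to0.\label{extB}
\end{gather}
In both cases the extension class $\gamma$ is a non-zero section of the sheaf $\mathcal{E}xt^1$, which is an invertible $\cO_Z$-module. Let $z\in\{0,1,2\}$ be the length of the zero scheme of $\gamma$. The sheaf $\cO_\Gamma$ is an extension (\ref{extA}) with $z=0$.

\begin{lem}\label{ranges}
An extension (\ref{extA}) is $\beta$-stable if and only if $z-\frac32<\beta\cdot C<\frac32$. An extension (\ref{extB}) is $\beta$-stable if and only if $\frac32<\beta\cdot C<\frac92-z$. In both cases, for generic $\beta$, the stable locus in $\IP(\Ext^1)\cong\IP^2$ maps to $X_\beta$ by an injective immersion.
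\end{lem}
\prf Write the extension as $0\to A\to\cF\to A'\to0$. The largest subsheaf of $\cF$ on the support of $A$ is $A$. A subsheaf $A'(-D)$ lifts to $\cF$ exactly when the equation of $D$ annihilates $\gamma$, so the largest one that lifts has colength $3-z$. The largest subsheaves on $C$ and $C'$ therefore have Euler characteristics $-2$ and $z-2$ in case (\ref{extA}), and $z-5$ and $1$ in case (\ref{extB}). The inequalities follow from (\ref{stability}), since $\beta\cdot C'=-\beta\cdot C$.

The subsheaf $A$ is recovered from $\cF$ by its support, over $\IC$ as well as over the dual numbers $\IC[\eps]$. Since $A$ and $A'$ are simple, $\cF$ determines $\gamma$ up to a unit. This proves the last assertion.\eprf

In particular, if $\frac12<\beta\cdot C<\frac32$, the extensions (\ref{extA}) form a plane $\Pi_C\subset X_\beta$ through the point $\cO_\Gamma$.

\begin{pro}\label{embedding}
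Let $\beta$ be generic, with $|\beta\cdot C|<\frac72$ for every half $C$. Let $\Sigma\subset\dual$ be the set of tritangents whose halves satisfy $|\beta\cdot C|>\frac32$. Then the blow-up $B$ of $\dual$ at $\Sigma$ embeds into $X_\beta$.
\end{pro}
\prf For $L\in\Sigma$ let $e_L\subset B$ be the exceptional curve, and name the halves $C_L,C'_L$ so that $\beta\cdot C_L>\frac32$. Let $\mathcal{C}\subset S\times B$ be the pull-back of the universal curve, and put
\[
\mathcal{K}=\ker\Bigl(\cO_{\mathcal C}\longrightarrow\bigoplus_{L\in\Sigma}\cO_{C'_L\times e_L}\Bigr).
\]
This sheaf is flat over $B$, because $\cO_{\mathcal C}$ is flat and the quotient has Tor-dimension one. Away from the $e_L$ its fibres are the sheaves $\cO_\Gamma$, which are stable by Lemma \ref{ranges}.

Fix $L\in\Sigma$, and use the same letters for lines and their equations. A point of $e_L$ is the limit of a pencil $L+tL'$. Near a point of $Z$ write $L=cc'$, where $c,c'$ are local equations of $C_L,C'_L$. Over the pencil, $\mathcal K$ is the ideal $(c',t)$ of the threefold $cc'+tL'=0$. It has two generators $g_1,g_2$, with relations
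\[
tg_1-c'g_2=0,\qquad cg_1+L'g_2=0.
\]
Setting $t=0$, we find the extension (\ref{extB}) with class $\gamma=L'|_Z$, up to sign.

Now $Z$ is a subscheme of length three of $C_L\cong L$, and $L'$ restricts to a non-zero linear form on $L$. Hence $\gamma\neq0$ and $z\leq1$, so this sheaf is stable by Lemma \ref{ranges}. Moreover, $L'\mapsto L'|_Z$ embeds $e_L$ as a line in $\IP(\Ext^1)$.

Thus $\mathcal K$ defines a morphism $j:B\to X_\beta$ which embeds each $e_L$, and $\pi\circ j$ is the blow-down. The only tangent vectors killed by the blow-down are tangent to the $e_L$. It follows that $j$ is an injective immersion.\eprf

\subsection{A sextic with 72 tritangents}

The bound of Theorem \ref{degtyarev} is attained by Mukai's example (see \cite{Degtyarev})
\[
f=x_0^6+x_1^6+x_2^6-10(x_0^3x_1^3+x_1^3x_2^3+x_2^3x_0^3).
\]
We have $f=Q(x_0^3,x_1^3,x_2^3)$, where the smooth conic $Q=0$ is transversal to the coordinate triangle and avoids its vertices. Hence the sextic is smooth.

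Let $\omega$ be a primitive cube root of unity. The form $f$ is invariant under $x_2\mapsto\omega x_2$, and it is multiplied by $-27$ under $x_i\mapsto\sum_j\omega^{ij}x_j$. The group generated by these two substitutions permutes transitively the four triangles $T_1,\dots,T_4$ of the Hesse pencil, namely $T_1=\{x_0x_1x_2=0\}$ and $\{x_0^3+x_1^3+x_2^3=3\omega^kx_0x_1x_2\}$. Their twelve vertices are the coordinate points and the points $(1:\omega^a:\omega^b)$.

Modulo $x_0^3+2x_1^3$ we have $f\equiv(x_2^3+5x_1^3)^2$. Thus each of the six cubics
\begin{equation}\label{cubics}
x_a^3+2x_b^3=0\qquad(a\neq b)
\end{equation}
consists of three tritangents. Each of these $18$ lines passes through one vertex of $T_1$ and through none of the other eleven vertices. The four triangles therefore give $72$ distinct tritangents, and by Theorem \ref{degtyarev} there are no others.

\begin{lem}\label{betatwo}
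There is $\beta\in\NS(S)_\IQ$, orthogonal to $h$, such that $|\beta\cdot C|=2$ for every half $C$.
\end{lem}
\prf The morphism $(x_0^3:x_1^3:x_2^3:y)$ maps $S$ to the smooth quadric surface $y^2=Q$. The two rulings pull back to nef classes $F_1,F_1'$, exchanged by the covering involution, with $F_1+F_1'=3h$. In the same way each $T_i$ gives classes $F_i,F'_i$. Put $D_i=F_i-F_i'=2F_i-3h$, which is orthogonal to $h$.

Each cubic (\ref{cubics}) corresponds to a tangent line of the conic, so its preimage in $S$ is the sum of one fibre of each ruling. The fibre of class $F_1$ is $C_1+C_2+C_3$, with one half over each of the three lines. Consider the automorphism
\[
(x_0,x_1,x_2,y)\mapsto(x_0,\omega x_1,\omega^2x_2,y).
\]
It preserves every triangle $T_j$, so it acts on each of the four quadrics. Having odd order, it fixes every class $F_j$. It also permutes $C_1,C_2,C_3$ cyclically. Hence $D_j\cdot C_1=\frac13D_j\cdot F_1=\frac16D_j\cdot D_1$.

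By symmetry, each of the $18$ tritangents attached to $T_i$ has a half $C$ such that
\[
D_j\cdot C=m_{ij}:=\tfrac16D_i\cdot D_j\qquad(j=1,\dots,4),
\]
and $m_{ii}=-3$. Let $j\neq i$. The fibres of class $F_j$ or $F_j'$ lie over cubics in the net spanned by the cubes of the sides of $T_j$. A line contained in such a cubic passes through a vertex of $T_j$. So $C$ lies in none of these fibres, which gives $F_j\cdot C\in\{1,2\}$ and $m_{ij}=\pm1$.

It remains to find, in the image of the symmetric matrix $(m_{ij})$, a vector whose entries are all $\pm2$; then $\beta$ is the corresponding combination of the $D_j$. This is clear if the matrix is invertible. Otherwise, looking at an entry of maximal absolute value shows that the entries of any vector in the kernel all have the same absolute value. The kernel is then spanned by one vector $(\epsilon_1,\dots,\epsilon_4)\in\{\pm1\}^4$. The image is its orthogonal complement, and contains $2(\epsilon_1,\epsilon_2,-\epsilon_3,-\epsilon_4)$.\eprf

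\begin{teo}\label{seventytwo}
For every $0\leq r\leq72$ there are $r$ distinct points of $\IP^2$ whose blow-up is a Lagrangian surface in a projective IHS fourfold of $\hsk$-type.
\end{teo}
\prf Halves of different tritangents define linear forms on $h^\perp\subset\NS(S)_\IQ$ which are distinct, even up to sign. We can therefore perturb the class of Lemma \ref{betatwo} so that the $72$ numbers $|\beta\cdot C|$ are distinct and lie between $\frac32$ and $\frac52$. For a suitable rational $0<t\leq1$, the class $t\beta$ is generic and exactly $r$ of the numbers $|t\beta\cdot C|$ exceed $\frac32$. Proposition \ref{embedding} applies to $X_{t\beta}$.\eprf

\section{General points}\label{general}

We now construct a fourfold in which the zero section meets ten disjoint planes. We then deform it so that the ten intersection points move freely.

\subsection{Sextics with ten tritangents}

Fix distinct $u_1,u_2,u_3\in\IC$. Let $R(u)=\prod_j(u-u_j)$, and let $R_j$ be the quadratic polynomials with $R_j(u_k)=\delta_{jk}$. Given three cubic forms $a_1,a_2,a_3$, each a product of three linear forms, put
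\[
\Phi(x;u)=\sum_{j=1}^3a_j(x)R_j(u),\qquad f=\mathrm{disc}_u\Phi=\Phi_u^2-2\Phi\Phi_{uu}.
\]
Evaluating at $u=u_j$, we see that $f$ is a square modulo $a_j$. So, if $f$ is smooth, the nine sides $L_1,\dots,L_9$ of the three triangles are tritangents.

Let $W$ be the space of first order variations of $f$ obtained by varying the nine linear forms. These variations realize every first order motion of $L_1,\dots,L_9$. Let $W_0\subset W$ be the subspace obtained by rescaling the $a_j$, which leaves the nine lines fixed.

To get a tenth tritangent, take affine coordinates $(t,n)$ and let $L_{10}=\{n=0\}$. Choose general quadratic polynomials $Q_0(t),Q_1(t)$ and write
\[
(t-u_j)(Q_0+u_jQ_1)=\alpha_j\prod_{m=1}^3(t-t_{jm}).
\]
The nine numbers $t_{jm}$ are distinct. For nine further parameters $s_{jm}$, put
\[
a_j=\alpha_j\prod_{m=1}^3(t-t_{jm}+s_{jm}n).
\]
By interpolation,
\[
\Phi(t,0;u)=(t-u)(Q_0+uQ_1),\qquad f|_{L_{10}}=g^2,\quad\text{where } g=Q_0+tQ_1 .
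\]
The cubic $g$ has three simple roots, none of which is a root of $RQ_1$. We denote their set by $Z\subset L_{10}$. Let $k=\partial f/\partial n$; if $f$ is smooth, $k$ does not vanish on $Z$. For a polynomial $\varphi$ define
\[
\varrho(\varphi)=\Bigl(\frac{\varphi(q)}{k(q)g'(q)}\Bigr)_{q\in Z}\in\IC^3 .
\]

\begin{lem}\label{sextic}
For very general $Q_0$, $Q_1$ and $s_{jm}$ the following hold.
\begin{enumerate}
\item The sextic $f$ is smooth. There are halves $C_i$ of the $L_i$ such that $C_1+C_2+C_3$, $C_4+C_5+C_6$ and $C_7+C_8+C_9$ are fibres of a morphism $S\to\IP^1$. The class $F$ of a fibre satisfies $F\cdot C_{10}=1$.
\item The space $\varrho(W_0)$ has dimension two and contains no non-zero vector of $\IQ^3$.
\item The class $C_{10}$ is not in the span of $h,C_1,\dots,C_9$, and $L_1,\dots,L_{10}$ are the only tritangents.
\end{enumerate}
\end{lem}
\prf Put $K(q)=\frac{\partial\Phi}{\partial n}(q,0;q)$ for $q\in Z$. As the $s_{1m}$ vary, $\frac{\partial a_1}{\partial n}(t,0)$ runs through all polynomials of degree at most two. Hence the three numbers $K(q)$ can be prescribed arbitrarily.

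(1) For general $s_{jm}$ no three of the nine lines meet, so the surface $\{\Phi=0\}\subset\IP^2\times\IP^1$ is a finite double cover of $\IP^2$ branched along $f$. We check that it is smooth. Its part over $L_{10}$ is singular only at the points $(q,0;q)$, and there $K(q)\neq0$.

Let $(x,u)$ be a singular point with $x\notin L_{10}$. By generic smoothness it is a singular point of the total space over the parameters $s_{jm}$, so all the $\partial\Phi/\partial s_{jm}$ vanish there. This forces $x$ to be a vertex of the triangle $a_j=0$ whenever $R_j(u)\neq0$. Hence $u=u_j$ for some $j$, and $x$ is a vertex of the $j$-th triangle. But then $\Phi_u(x;u_j)=\sum_{i\neq j}a_i(x)R_i'(u_j)$, which is non-zero for a general choice of the other two triangles.

Thus $S=\{\Phi=0\}$ is smooth, and the required morphism is $u$. We take for $C_{10}$ the curve $u=t$ over $L_{10}$.

(2) At $(q,0;q)$ we have $\Phi=\Phi_u=0$ and $\Phi_{uu}=-2Q_1(q)$. A variation $\delta\Phi$ therefore changes $f(q)$ by $4Q_1(q)\,\delta\Phi(q,0;q)$. In particular $k(q)=4Q_1(q)K(q)$. Moreover $a_j(q,0)=-(q-u_j)^2Q_1(q)$, so
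\[
a_j(q,0)R_j(q)=-\frac{q-u_j}{R'(u_j)}\,R(q)Q_1(q).
\]
Hence $\varrho(W_0)$ consists of the values on $Z$ of the functions $RQ_1\lambda/(Kg')$, where $\lambda$ is a polynomial of degree at most one. The vectors $(\lambda(q)/g'(q))_{q\in Z}$ are exactly those whose entries have sum zero. So $\varrho(W_0)$ is the plane
\[
\sum_{q\in Z}\frac{K(q)}{R(q)Q_1(q)}\,x_q=0 .
\]
For very general parameters its three coefficients are linearly independent over $\IQ$.

(3) We first bound the Picard number. The form $f$ determines the nine lines up to finitely many choices. It is a quadratic form with non-zero diagonal coefficients in the $a_j$, which are algebraically independent because they have no common zero. So $f$ determines the $a_j$ up to finitely many choices, and our $15$ parameters give a $15$-dimensional family of forms.

The three points $t=u_j$ of $L_{10}$ are intersections of tritangents. Hence the linear substitutions carrying a given member of the family into the family lie in finitely many cosets of the four-dimensional subgroup of $GL_3$ that fixes $L_{10}$ pointwise. The family thus has at least $11$ moduli, and by the local Torelli theorem a very general member has Picard number at most $9$.

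Let $N$ be the span of $h,C_1,\dots,C_9$ in $\NS(S)_\IQ$. It is the orthogonal sum of $\langle h,F\rangle$ and of three planes, one for each triangle, spanned by the differences of its components. So $N$ has dimension $8$. Let $C$ be a half of a tritangent other than $L_1,\dots,L_9$, and let $a=F\cdot C$. Then $C$ meets exactly $a$ components of each triangle. Its projection to $\langle h,F\rangle$ has square $\frac29a(3-a)$, and its projection to each of the three planes has square $-\frac19a(3-a)$. Its component $C^\perp$ orthogonal to $N$ therefore has square
\[
(C^\perp)^2=-2+\tfrac19a(3-a)\in\bigl\{-2,-\tfrac{16}9\bigr\}.
\]
In particular $(C_{10}^\perp)^2=-\frac{16}9$, so $C_{10}\notin N$ and $C_{10}^\perp$ spans $N^\perp$.

Suppose that $C$ lies over an eleventh tritangent. Since $\frac98$ is not a square in $\IQ$, we have $a\in\{1,2\}$. Exchanging the two halves, we may assume $a=1$. Then $C^\perp=\pm C_{10}^\perp$. If $C$ and $C_{10}$ meet the same component in exactly $j$ of the triangles, we get
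\[
C\cdot C_{10}=\frac49-\frac{j-1}3\mp\frac{16}9 .
\]
This is negative for one sign and not an integer for the other, a contradiction.\eprf

\subsection{First order deformations}

Fix a sextic as in Lemma \ref{sextic}, and let $p_i\in\dual$ be the point corresponding to $L_i$. The class $h-\frac23F$ is orthogonal to $h$ and has degree one on $C_1,\dots,C_9$. Adding multiples of $C_{10}^\perp$, we obtain generic classes $\beta^\pm$ with
\[
\beta^\pm\cdot C_i=1\quad(i\leq9),\qquad\beta^\pm\cdot C_{10}=\pm1 .
\]
Put $X^\pm=X_{\beta^\pm}$. Both fourfolds contain the zero section $P\cong\dual$ and the planes $\Pi_i=\Pi_{C_i}$ for $i\leq 9$. In addition, $X^+$ contains $\Pi^+=\Pi_{C_{10}}$ and $X^-$ contains $\Pi^-=\Pi_{C_{10}'}$. In each fourfold these ten planes lie in different fibres of $\pi$. They are thus disjoint, and each meets $P$ transversally at the corresponding point $p_i$.

We work on the non-separated manifold $X^+\cup X^-$, and describe a first order deformation by a \v{C}ech cocycle $\xi=(\xi_{ab})$ of vector fields. An {\it extension} of a submanifold $Y$ is a cochain $d=(d_a)$ of sections of $N_Y$ with $d_a-d_b=\xi_{ab}$ in $N_Y$. A {\it framing} is a cochain $s=(s_a)$ of sections of $T_X|_P$ with $s_a-s_b=\xi_{ab}$; it extends the embedding $\dual\to X$ over $\IC[\eps]$.

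Suppose that $Y$ meets $P$ transversally at $p$. Then the deformed intersection point is $p+\eps\nu$, where
\[
\nu=d_a(p)-s_a(p)\in N_{Y,p}\cong T_p\dual .
\]
We call $\nu$ the {\it displacement}. It is linear in $(\xi,s,d)$.

We use two kinds of deformations. The first is given by a sextic form $\varphi$. Let $\xi_\varphi$ be the deformation of the moduli space induced by $f+\eps\varphi$, framed by its zero section. The cocycles and framings can be chosen linear in $\varphi$. If $\varphi\in W$, the halves $C_1,\dots,C_9$ deform. So the planes $\Pi_1,\dots,\Pi_9$ extend, and their displacements are the motions of the nine lines.

The second is given by a line bundle. Let $E=\cO_S(F-2h)$. Since $\chi(E,\cF)=0$, the determinant of $R\mathrm{Hom}(E,\cF)$ defines a line bundle $\cA$ on $X^+\cup X^-$. The universal sheaves on $P$ and on $\Pi_C$ fit into sequences
\[
0\to\cO_S(-h)\boxtimes\cO(-1)\to\cO\to\cF\to0,\qquad
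0\to\cO_C(-3)\boxtimes\cO(1)\to\cF\to\cO_{C'}\boxtimes\cO\to0 .
\]
It follows that
\begin{equation}\label{degrees}
\deg\cA|_P=\chi(E,\cO_S(-h))=0,\qquad\deg\cA|_{\Pi_C}=\chi(E,\cO_C(-3))=-F\cdot C .
\end{equation}

Let $g_{ab}$ be transition functions of $\cA$, and let $\xi_\cA$ be the cocycle corresponding under $\sigma$ to $(d\log g_{ab})$. If $Y$ is Lagrangian, a nowhere vanishing section $(e_a)$ of $\cA|_Y$ gives the extension $(d\log e_a)$ of $Y$, through $N_Y\cong\Omega_Y$. By (\ref{degrees}), the planes $P,\Pi_1,\dots,\Pi_9$ extend along $\xi_\cA$. Since $H^1(T_P)=0$, the extension of $P$ lifts to a framing, which we fix.

It remains to understand the tenth plane. For $\gamma=(\gamma_q)_{q\in Z}\neq 0$, consider the sheaf of pairs of functions $(\phi,\phi')$ on $C_{10}$ and $C'_{10}$ such that $\phi(q)=\gamma_q\phi'(q)$ for all $q$. This is the extension (\ref{extA}) with class $\gamma$, so the $\gamma_q$ are homogeneous coordinates on $\Pi^+$.

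The torus $G=\{\prod_q\gamma_q\neq0\}$ parametrizes the line bundles of degree zero on both components. It is also an open subset of $\Pi^-$, on which the $\gamma_q^{-1}$ are homogeneous coordinates. Let $D_q^\pm\subset\Pi^\pm$ be the coordinate lines.

Let $d$ be an extension of $G$. Near a general point of $D_q^\pm$, its difference with a local extension of $\Pi^\pm$ is a one-form on $G$. If this form has a logarithmic pole with constant residue, we call that constant the {\it residue} of $d$ along $D_q^\pm$. If the three residues on $\Pi^\pm$ are zero, then by Hartogs' theorem $d$ comes from an extension of $\Pi^\pm$.

We identify $T_{p_{10}}\dual$ with the polynomials $\lambda(t)$ of degree at most one, through the lines $n=\eps\lambda(t)$. The map $\pi$ is a submersion along $G$. Hence the fibre over $p_{10}+\eps\lambda$ gives an extension $d(\varphi,\lambda)$ of $G$ along $\xi_\varphi$. It is linear in $(\varphi,\lambda)$ and has displacement $\lambda$.

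\begin{lem}\label{residues}
For a suitable normalization of $\sigma$, the residues of $d(\varphi,\lambda)$ along the lines $D_q^\pm$ are the entries of $\pm\varrho(\varphi+k\lambda)$.
\end{lem}
\prf Let $\Gamma=C_{10}+C_{10}'$, and assume first that $\varphi=0$. The two-form $dt\wedge dn/y$ of $S$ identifies the normal field $\lambda$ with $\pm\lambda\,dt/y\in H^0(\omega_\Gamma)$. On $C_{10}$ this form has residues $\lambda(q)/g'(q)$, up to a common sign. The Serre pairing with $H^1(\cO_\Gamma)=\IC^Z/\IC$, the Lie algebra of $G$, is given by these residues. After rescaling $\sigma$, the one-form corresponding to $d(0,\lambda)$ is therefore
\[
\sum_{q\in Z}\frac{\lambda(q)}{g'(q)}\,d\log\gamma_q .
\]
Its residue along $D_q^\pm$ is $\pm\lambda(q)/g'(q)$, as claimed.

Now fix $q$ and assume that $(\varphi+k\lambda)(q)=0$. The curve over $p_{10}+\eps\lambda$ is
\[
y^2=g^2+\eps(\varphi+k\lambda),
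\]
so its node $q$ is not smoothed. Normalize this node over $\IC[\eps]$. Consider pairs consisting of a line bundle of multidegree zero on the partial normalization and a homomorphism, possibly zero, between its fibres at the two points over $q$. These pairs form a smooth scheme over $\IC[\eps]$, and gluing along the homomorphism gives a flat family of sheaves on the deformed curve. According to the direction of the homomorphism, the closed fibre is the union of $G$ with a dense open subset of $D_q^+$ or of $D_q^-$. This family extends $d(\varphi,\lambda)$, which is therefore regular at a general point of $D_q^\pm$.

Since $k(q)\neq0$, every pair $(\varphi,\lambda)$ is a sum of pairs of the two kinds above. The formula for the residue along $D_q^\pm$ follows by linearity.\eprf

We use this normalization of $\sigma$ in the definition of $\xi_\cA$ too.

\begin{pro}\label{surjective}
For at least one choice of the sign, the following holds. Given any vectors $\nu_i\in T_{p_i}\dual$ for $i=1,\dots,10$, there is a framed first order deformation of $X^\pm$ along which $\Pi_1,\dots,\Pi_9,\Pi^\pm$ extend with displacements $\nu_1,\dots,\nu_{10}$.
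\end{pro}
\prf Choose an algebraic trivialization $e$ of $\cA|_G$. It gives an extension $d_\cA$ of $G$ along $\xi_\cA$; let $\mu$ be its displacement. The residues of $d_\cA$ on $\Pi^\pm$ are the orders of $e$ along the $D_q^\pm$, so they form vectors $n^\pm\in\IZ^3$. By (\ref{degrees}), the entries of $n^++n^-$ have sum $-F\cdot(C_{10}+C_{10}')=-3$. In particular $n^++n^-\neq0$.

For $c\in\IC$ and $\nu\in T_{p_{10}}\dual$, the cochain $d(\varphi,\nu-c\mu)+c\,d_\cA$ is an extension of $G$ along $\xi_\varphi+c\,\xi_\cA$, with displacement $\nu$. By Lemma \ref{residues}, it comes from an extension of $\Pi^\pm$ provided that
\begin{equation}\label{condition}
\varrho(\varphi+k\nu)-c\,\varrho(k\mu)\pm c\,n^\pm=0 .
\end{equation}

Choose $\varphi_1\in W$ so that $\Pi_1,\dots,\Pi_9$ have displacement zero along $\xi_{\varphi_1}+\xi_\cA$. This choice does not depend on the sign, since $P$ and these planes lie in $X^+\cap X^-$. Put
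\[
w^\pm=\varrho(\varphi_1-k\mu)\pm n^\pm .
\]
The difference $w^+-w^-=n^++n^-$ is a non-zero integral vector, so it is not in $\varrho(W_0)$ by Lemma \ref{sextic}. Hence, for at least one sign,
\[
\varrho(W_0)+\IC w^\pm=\IC^3 .
\]

Fix such a sign. Choose $\varphi_2\in W$ with displacements $\nu_1,\dots,\nu_9$. Then choose $\varphi_0\in W_0$ and $c\in\IC$ such that
\[
\varrho(\varphi_0)+c\,w^\pm=-\varrho(\varphi_2+k\nu_{10}),
\]
and put $\varphi=\varphi_0+c\,\varphi_1+\varphi_2$. Along $\xi_\varphi+c\,\xi_\cA$ the first nine displacements are $\nu_1,\dots,\nu_9$, and (\ref{condition}) holds with $\nu=\nu_{10}$.\eprf

\subsection{Flopping the planes}

Let $X=X^\pm$ and $\Pi_{10}=\Pi^\pm$, with a sign given by Proposition \ref{surjective}. If the sign is negative, we exchange the names of $C_{10}$ and $C'_{10}$. Thus $X=X_\beta$, with $\beta\cdot C_i=1$ and $\Pi_i=\Pi_{C_i}$ for all $i\leq 10$.

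\begin{lem}\label{projective}
For $r\in\{9,10\}$, the Mukai flop $X'$ of $X$ along $\Pi_1,\dots,\Pi_r$ is a projective IHS fourfold of $\hsk$-type.
\end{lem}
\prf Adding a multiple of $C_{10}^\perp$ to $\frac32h-F$, we find $\beta_0$ with $\beta_0\cdot C_i=\frac32$ for $i\leq r$, and with $\beta_0\cdot C_{10}=1$ if $r=9$. There are no other tritangents, so every $\beta$-stable sheaf is $\beta_0$-semistable. This gives a morphism $X\to X_{\beta_0}$.

By (\ref{stability}), a $\beta$-stable sheaf fails to be $\beta_0$-stable exactly when it has a subsheaf $\cO_{C_i}(-3)$ with $i\leq r$, that is, when it lies in $\Pi_i$. The sheaves in $\Pi_i$ are all $S$-equivalent. So the morphism contracts $\Pi_1,\dots,\Pi_r$ to points and is injective elsewhere.

It therefore induces a morphism $X'\to X_{\beta_0}$ whose only non-trivial fibres are the dual planes. By \S\ref{flops}, the inverse of an ample line bundle on $X$ becomes relatively ample on $X'$. Hence $X'$ is projective. It is an IHS fourfold birational to $X$, so it is of $\hsk$-type.\eprf

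\begin{lem}\label{positive}
Let $M\subset H^2(X,\IQ)$ be spanned by the classes of lines in $P,\Pi_1,\dots,\Pi_{10}$. Then $M$ contains a class of positive square.
\end{lem}
\prf By Theorem \ref{moduli} and the universal sequences used for (\ref{degrees}), these classes are $\pm\theta(l_i)$, where
\[
l_0=(1,0,1)-\tfrac12v,\qquad l_i=(0,C_i',1)-\tfrac12v\quad(i\geq1).
\]
For the Mukai pairing, all the $l_i$ have square $-\frac52$. Moreover $\langle l_0,l_i\rangle=-\frac32$, and $\langle l_i,l_j\rangle=C_i\cdot C_j-\frac12$ for $i,j\geq 1$. The curves $C_1,C_2,C_3$ meet pairwise, so $l_1+l_2+l_3-2l_0$ has square $\frac72$.\eprf

\begin{teo}\label{ten}
For every $r\leq10$, the blow-up of $\IP^2$ at $r$ general points is a Lagrangian surface in a projective IHS fourfold of $\hsk$-type.
\end{teo}
\prf For $r\leq8$ we use the double cover branched along a smooth member of $|-2K_B|$, as recalled in the Introduction. Let $r\in\{9,10\}$.

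Let $\Delta\subset\Def(X)$ be the germ on which the period is orthogonal to $M$. By the local Torelli theorem it is smooth. Its tangent space consists of the $\xi\in H^1(T_X)$ whose image in $H^1(\Omega_X)$ restricts to zero on $P$ and on every $\Pi_i$. These restrictions are the obstructions to extending the planes, so all the deformations of Proposition \ref{surjective} are tangent to $\Delta$.

By Theorem \ref{voisin}, the eleven planes deform to planes $P_t,\Pi_{i,t}\subset X_t$ for $t\in\Delta$. The $\Pi_{i,t}$ remain disjoint, and each meets $P_t$ transversally at one point $p_i(t)$. Trivialize the family $(P_t)$. The resulting framing of a first order deformation differs from any other by a vector field on $\dual$. Hence Proposition \ref{surjective} says that
\[
\Delta\times PGL_3\longrightarrow(\dual)^{10},\qquad(t,A)\mapsto\bigl(Ap_1(t),\dots,Ap_{10}(t)\bigr)
\]
is a submersion at $(0,\mathrm{id})$.

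Flop $\Pi_{1,t},\dots,\Pi_{r,t}$ over $\Delta$. We get a smooth proper family $(X_t')$ whose central fibre is the fourfold of Lemma \ref{projective}. For small $t$, the manifold $X'_t$ is therefore K\"ahler and of $\hsk$-type. It is bimeromorphic to $X_t$, which is projective by Lemma \ref{positive}. Being K\"ahler and Moishezon, $X_t'$ is projective. By Lemma \ref{floplemma}, it contains the blow-up of $P_t$ at $p_1(t),\dots,p_r(t)$.

Consider the set of $r$-tuples of distinct points whose blow-up embeds into a projective fourfold of $\hsk$-type. We have shown that it contains a non-empty Euclidean open set. By the theory of Hilbert schemes it is a countable union of constructible sets. One of these is dense, so it contains a non-empty Zariski open set.\eprf

\subsection{The limit of the construction}\label{limit}

In the embeddings just obtained for $r=9,10$, the exceptional curves are lines in pairwise disjoint planes. This cannot happen for more points.

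\begin{pro}
Let $B$ be the blow-up of $\IP^2$ at $r$ very general points, embedded in a projective fourfold $X$ of $\hsk$-type. If the $r$ exceptional curves are lines in pairwise disjoint planes of $X$, then $r\leq10$.
\end{pro}
\prf Suppose that $r\geq11$, and let $m$ be the rank of $H^2(X,\IQ)\to H^2(B,\IQ)$. The embedded blow-ups form countably many algebraic families, and $m$ is constant in each irreducible one. Since the points are very general, our embedding belongs to a family which dominates $(\IP^2)^r$. The surface $B$ is rigid in $X$, and it determines the points up to $PGL_3$ and countably many choices. So Theorem \ref{voisin} gives $2r-8\leq21-m$.

By \cite{HassettTschinkel}, a line $\ell$ in a plane $\Pi\subset X$ satisfies
\[
(\ell,\ell)=-\tfrac52,\qquad[\Pi]=\tfrac1{24}c_2(X)+\tfrac12\ell^2 .
\]
Since $c_2(X)\cdot\Pi=-3$, two planes have intersection number $\frac12(\ell,\ell')^2-\frac18$. Lines in disjoint planes therefore satisfy $(\ell,\ell')=\pm\frac12$.

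Let $A$ be the Gram matrix in $H^2(X,\IQ)$ of eleven of the exceptional curves. It is real and symmetric, so the Cauchy--Schwarz inequality for its eigenvalues gives
\[
m\geq\mathrm{rk}\,A\geq\frac{(\mathrm{tr}\,A)^2}{\mathrm{tr}\,A^2}=\frac{55}{7}>7 .
\]
Hence $2r-8\leq13$, a contradiction.\eprf

\end{document}
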